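\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\BB}{\mathbf B}
\newcommand{\CC}{\mathbf C}
\newcommand{\GG}{\mathbf G}
\newcommand{\bb}{\mathbf b}
\newcommand{\cc}{\mathbf c}
\newcommand{\bg}{\mathbf g}
\newcommand{\mm}{\mathbf m}
\newcommand{\PP}{\mathcal P}
\newcommand{\Gr}{\mathcal G}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title[Real exchange matrices]{The conjectures on $g$-vectors and $F$-polynomials for real exchange matrices}
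\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Fomin--Zelevinsky conjectures on $g$-vectors and $F$-polynomials, proved by Derksen, Weyman and Zelevinsky for skew-symmetric integer matrices, can be formulated for real sign-skew-symmetric matrices. We show that they hold for an acyclic real matrix of any rank if and only if each product $|b_{ij}b_{ji}|$ is at least $4$ or has the form $4\cos^2(\pi/m)$. We also prove them for a class of real matrices that contains all skew-symmetrizable integer matrices and is closed under triangular extensions with sufficiently large real entries. No symmetrizability is assumed in either result.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the group of conjectures on $g$-vectors and $F$-polynomials formulated in \cite{FZ}. They were proved for skew-symmetric integer exchange matrices in \cite[Theorem~1.7]{DWZ}, and for skew-symmetrizable integer matrices in \cite{GHKK}. The underlying recurrences also make sense for real matrices, and then sign-coherence can fail already in rank~$2$. Akagi and Chen \cite{AC1} asked when it holds. We answer this question for all acyclic matrices. We also show that arbitrary skew-symmetrizable integer matrices can be glued into real families for which the conjectures remain true.

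Let us state the results precisely. Let $\TT_n$ be the $n$-regular tree with edges labeled by $1,\dots,n$. Choose a vertex $t_0$ and a real $n\times n$ matrix $B=(b_{ij})$ that is \emph{sign-skew-symmetric}: for all $i,j$, either $b_{ij}=b_{ji}=0$ or $b_{ij}b_{ji}<0$. The recurrences of Section~\ref{sec:background} attach to each $t\in\TT_n$ a matrix $B(t)$, vectors $c_{\ell;t},g_{\ell;t}\in\R^n$, and positive functions $F_{\ell;t}$ on $\R_{>0}^n$, for $\ell=1,\dots,n$. These functions need not be polynomials. We put
\[
f_{\ell;t}(\theta)=\lim_{s\to+\infty}s^{-1}\log F_{\ell;t}(e^{s\theta_1},\dots,e^{s\theta_n})\qquad(\theta\in\R^n),
\]
and write $[x]_+=\max(x,0)$. Vectors are ordered componentwise. We consider the following properties.

\begin{itemize}
\item[(P0)] Each $B(t)$ is sign-skew-symmetric. Each $c_{\ell;t}$ is \emph{sign-coherent}, that is, nonzero and either $\ge0$ or $\le0$.
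\item[(P1)] $F_{\ell;t}(u)\to1$ as $u\to0$.
\item[(P2)] $f_{\ell;t}$ is the support function of a convex polytope $N_{\ell;t}$, which has least point $0$ and has a greatest point $\delta_{\ell;t}$. Moreover, $u^{-\delta_{\ell;t}}F_{\ell;t}(u)\to1$ as all $u_i\to\infty$.
\item[(P3)] For each $t$, the vectors $g_{1;t},\dots,g_{n;t}$ lie in a common closed orthant.
\item[(P4)] For each $t$, these vectors form a basis of $\Z[B]^n$, where $\Z[B]$ is the subring of $\R$ generated by the entries of $B$.
\item[(P5)] If $\sum_{i\in I}a_ig_{i;t}=\sum_{j\in I'}a'_jg_{j;t'}$ with positive real coefficients, then there is a bijection $\sigma:I\to I'$ such that
\[
a_ig_{i;t}=a'_{\sigma(i)}g_{\sigma(i);t'},\qquad a_iN_{i;t}=a'_{\sigma(i)}N_{\sigma(i);t'}\qquad(i\in I).
\]
\item[(P6)] If the initial vertex is moved along the edge labeled $k$, and $B$ is replaced by $\mu_k(B)$, then each vector $g_{\ell;t}=(g_1,\dots,g_n)$ is replaced by the vector with components
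\[
g'_k=-g_k,\qquad g'_j=g_j+[b_{jk}]_+g_k+b_{jk}[-g_k]_+\quad(j\ne k).
\]
\end{itemize}

Properties (P1)--(P6) are the real forms of Conjectures 1.1--1.6 in \cite{DWZ}. In (P5) the Newton polytope $N_{\ell;t}$ takes the place of the $F$-polynomial. Rescaling must be allowed there, because for $b_{12}=-1/2$, $b_{21}=2$ distinct $g$-vectors lie on the same ray. We call $B$ \emph{coherent} if (P0)--(P6) hold for every initial matrix in its mutation class.

The matrix $B$ is \emph{acyclic} if, after renumbering, $b_{ij}\ge0$ for $i<j$. Put
\[
\Sigma=\{4\cos^2(\pi/m): m=2,3,\dots\}\cup[4,\infty).
\]

\begin{theorem}\label{th:acyclic}
For an acyclic sign-skew-symmetric real matrix $B$, the following are equivalent:
\begin{enumerate}
\item $|b_{ij}b_{ji}|\in\Sigma$ for all $i\ne j$;
\item all $c$-vectors for the initial matrix $B$ are sign-coherent;
\item $B$ is coherent.
\end{enumerate}
\end{theorem}

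Our second theorem allows oriented cycles. A sign-skew-symmetric matrix $B$ is a \emph{triangular extension} of its principal submatrices on $I_1$ and $I_2$ if these sets partition the indices and $b_{ij}\ge0$ for $i\in I_1$, $j\in I_2$. For a vector $d$ of positive integers, put $\rho_{ij}=d_id_j/\gcd(d_i,d_j)^2$. Let $\PP$ be the smallest class of pairs $(B,d)$ satisfying the following conditions.
\begin{itemize}
\item[(a)] It contains $(B,d)$ if $B$ is an integer matrix with $b_{ij}/d_j=-b_{ji}/d_i$ for all $i,j$.
\item[(b)] It is closed under mutations of $B$ and under restriction to a subset of the indices.
\item[(c)] It contains $(B,d)$ if $B$ is a triangular extension as above, the restrictions of $(B,d)$ to $I_1$ and $I_2$ belong to $\PP$, and
\[
|b_{ij}b_{ji}|\in\{0,\rho_{ij}\}\cup[4\rho_{ij},\infty)\qquad(i\in I_1,\ j\in I_2).
\]
\end{itemize}
The matrices in (a) are exactly the skew-symmetrizable integer matrices. In (c) the ratios $b_{ij}/b_{ji}$ are unrestricted, so $d$ need not symmetrize $B$.

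\begin{theorem}\label{th:P}
If $(B,d)\in\PP$, then $B$ is coherent.
\end{theorem}

The \emph{components} of $B$ are its principal submatrices on the strongly connected components of the graph with an arrow $i\to j$ whenever $b_{ij}>0$.

\begin{corollary}\label{cor:components}
Let $B$ be a sign-skew-symmetric real matrix whose components are skew-symmetric integer matrices. If $|b_{ij}b_{ji}|\in\{0,1\}\cup[4,\infty)$ whenever $i$ and $j$ lie in different components, then $B$ is coherent. For skew-symmetrizable integer components, $B$ is coherent provided that the nonzero products between components exceed a bound depending only on the symmetrizers of the components.
\end{corollary}

\begin{corollary}\label{cor:rank3}
Let $B$ be a real skew-symmetrizable $3\times3$ matrix. The $c$-vectors are sign-coherent for every initial matrix in its mutation class if and only if $|b'_{ij}b'_{ji}|\in\Sigma$ for all $i\neq j$ and all $B'$ in that class.
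\end{corollary}

\begin{remark}
For real matrices, sign-coherence was known in rank~$2$, in finite Coxeter types, and for matrices diagonally conjugate to skew-symmetrizable integer ones \cite{DT1,DT2,AC1}. It was also known for cluster-cyclic matrices of rank~$3$ \cite{AC2}, a result we use in Corollary~\ref{cor:rank3}. See \cite{AY} for recent work on the associated fans. For acyclic $B$, Theorem~\ref{th:acyclic} confirms the conjecture of \cite{AC1} that sign-coherence passes from $B$ to its whole mutation class.
\end{remark}

\begin{remark}
For integer matrices that are not symmetrizable, the acyclic case is treated in \cite{HL,AL}. The papers \cite{LP,Pan} treat integer matrices under the assumption that all their mutations are sign-skew-symmetric. For us this is part of the conclusion, and Theorem~\ref{th:P} produces integer matrices with this property that are neither skew-symmetrizable nor mutation-acyclic (Example~\ref{ex:markov}). The skew-symmetrizable integer case itself is an input to our proofs, and we do not reprove it.
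\end{remark}

Our method is to lift $B$ to a matrix $\BB$ over a ring with a positive basis. The regular representation of the ring turns $\BB$ into a large integer matrix. The integer theory then descends to $B$, provided that no entry of any mutation of $\BB$ has coefficients of both signs. Proving this last property is the main task. For acyclic matrices we derive it from the Happel--Ringel lemma and a comparison of Perron--Frobenius dimensions. For the class $\PP$ we read it off the quadratic term of the total wall-crossing element of the cluster scattering diagram.

Several ingredients come from earlier work. Weighted unfoldings over Chebyshev rings were used for finite types in \cite{DT1,DT2}. Igusa and Kim \cite{IK} showed, using potentials, that a quiver with weights in a group can be mutated indefinitely if its oriented cycles have trivial weight. This is essentially the case of Theorem~\ref{th:regular} in which skew-symmetric integer blocks are glued. Foldings and coverings of scattering diagrams are studied in \cite{Zhou,CMQ}. The definition of $\PP$ and the factorization in Lemma~\ref{lem:Theta}(2) are modeled on \cite{KS}.

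Sections~\ref{sec:background} and~\ref{sec:rings} contain the preliminaries. The two results on signs are Theorem~\ref{th:definite-acyclic} in Section~\ref{sec:acyclic} and Theorem~\ref{th:regular} in Section~\ref{sec:triangular}. The statements of this introduction are deduced from them in Section~\ref{sec:applications}.

\section{Background on $g$-vectors and $F$-polynomials}\label{sec:background}

The mutation $\mu_k$ of a matrix $(a_{ij})$ with $n$ columns and at least $n$ rows is given by
\begin{equation}\label{eq:mut}
a'_{ij}=\begin{cases}-a_{ij}&\text{if $i=k$ or $j=k$},\\
a_{ij}+[a_{ik}]_+[a_{kj}]_+-[-a_{ik}]_+[-a_{kj}]_+&\text{otherwise}.\end{cases}
\end{equation}
Place the identity matrix below $B$ and mutate along the path from $t_0$ to $t$. The upper half of the result is $B(t)$. The lower half is $C(t)$, with columns $c_{\ell;t}$.

At $t_0$, the $g_{\ell;t_0}$ are the unit vectors and $F_{\ell;t_0}=1$. Along an edge from $t$ to $t'$ labeled $k$, only the $k$-th vector and the $k$-th function change:
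\begin{align}
g_{k;t'}&=-g_{k;t}+\sum_i[b_{ik}(t)]_+g_{i;t}-\sum_i[c_{ik}(t)]_+b_i,\label{eq:g}\\
F_{k;t'}F_{k;t}&=\sum_{\pm}u^{[\pm c_{k;t}]_+}\prod_iF_{i;t}^{[\pm b_{ik}(t)]_+}.\label{eq:F}
\end{align}
Here $b_i$ is the $i$-th column of $B$. Let $G(t)$ be the matrix with columns $g_{\ell;t}$. By induction, the limits $f_{\ell;t}$ exist and satisfy
\begin{equation}\label{eq:f}
f_{k;t'}(\theta)+f_{k;t}(\theta)=\max_\pm\Big(\langle\theta,[\pm c_{k;t}]_+\rangle+\sum_i[\pm b_{ik}(t)]_+f_{i;t}(\theta)\Big).
\end{equation}

We use the following known results. They are proved in \cite[Theorems 2.13, 4.9, 4.10, 5.11 and Corollary 5.5]{GHKK}, together with the implications in \cite{FZ,NZ}.

\begin{theorem}\label{th:integer}
Let $B$ be a skew-symmetrizable integer matrix. Then {\rm(P0), (P3), (P4)} and {\rm(P6)} hold, and so do the following statements.
\begin{enumerate}
\item Each $F_{\ell;t}$ is a polynomial with nonnegative coefficients and constant term $1$. It has a monomial with coefficient $1$ that is divisible by all its other monomials.
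\item If $g_{\ell;t'}$ is a nonnegative integer combination of $g_{1;t},\dots,g_{n;t}$, then $g_{\ell;t'}=g_{i;t}$ and $F_{\ell;t'}=F_{i;t}$ for some $i$.
\item If $B$ is skew-symmetric, then $B(t)=C(t)^{T}B\,C(t)$.
\end{enumerate}
\end{theorem}

Define the Chebyshev polynomials by $U_{-1}=0$, $U_0=1$ and $U_{r+1}=XU_r-U_{r-1}$. Thus $U_r(2\cos\varphi)=\sin((r+1)\varphi)/\sin\varphi$. The next lemma is the necessity half of the rank~$2$ classification in \cite{AC1}.

\begin{lemma}\label{lem:rank2}
If all $c$-vectors for $B$ are sign-coherent, then $|b_{ij}b_{ji}|\in\Sigma$ for all $i\ne j$.
\end{lemma}

\begin{proof}
Otherwise $|b_{ij}b_{ji}|=4\cos^2\varphi$, where $0<\varphi<\pi/2$ and $\pi/\varphi\notin\Z$. Conjugating $B$ by a positive diagonal matrix does not affect signs, so we may assume $b_{ij}=-b_{ji}=2\cos\varphi$. Mutate at $i,j,i,\dots$. As long as the $c$-vectors at which we mutate are nonnegative, the one to be mutated after $r$ steps has $i$-th and $j$-th components $U_r(2\cos\varphi)$ and $U_{r-1}(2\cos\varphi)$. These have opposite signs when $r\varphi<\pi<(r+1)\varphi$.
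\end{proof}

\section{Matrices over based rings and their unfoldings}\label{sec:rings}

For $m\ge3$, the ring $V_m=\Z[X]/(U_{m-1})$ has the basis $U_0,\dots,U_{m-2}$. The product $U_aU_b$ is the sum of the $U_c$ with $c\equiv a+b\pmod 2$ and
\[
|a-b|\le c\le\min(a+b,\,2m-4-a-b).
\]
Let $V$ be a tensor product of finitely many rings $V_m$ (possibly $V=\Z$), let $G$ be a finitely generated abelian group, and let $R=V[G]$. We write $\langle\gamma\rangle$ for $\gamma\in G$ regarded as an element of $R$.

The products of basis elements of the factors form a basis $\Lambda$ of $R$. Its nonnegative span $R_+$ is closed under multiplication. Let $*$ be the involution of $R$ that fixes $V$ and inverts the elements of $G$, and let $\tau(x)$ be the coefficient of $1$ in $x$. Then $\tau(x^*)=\tau(x)$, and
\[
\tau(\lambda^*x)\ \text{is the coefficient of $\lambda$ in $x$}\qquad(\lambda\in\Lambda).
\]

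Sending $X\in V_m$ to $2\cos(\pi/m)$, and $G$ to $1$, defines a ring homomorphism $\wt:R\to\R$ with
\begin{equation}\label{eq:wt}
\wt(\lambda)=\wt(\lambda^*)\ge1\qquad(\lambda\in\Lambda).
\end{equation}
In particular, a product of nonzero elements of $R_+$ is nonzero. If $G$ is a subgroup of $\R_{>0}$, there is a second homomorphism $\dim:R\to\R$, which agrees with $\wt$ on $V$ and sends $\langle\gamma\rangle$ to $\gamma$. It is also positive on $\Lambda$.

Call $x\in R$ \emph{definite} if $x\in R_+\cup(-R_+)$. Put $[x]_+=x$ in the first case and $[x]_+=0$ in the second. An \emph{exchange matrix over $R$} with symmetrizer $d$ is a matrix $\BB=(\bb_{ij})$ such that
\[
\bb_{ii}=0,\qquad \bb_{ij}/d_j=-\bb_{ji}^*/d_i .
\]
It is \emph{definite} if all its entries are. In that case \eqref{eq:mut} defines $\mu_k(\BB)$, which is again an exchange matrix with symmetrizer $d$. We call $\BB$ \emph{totally definite} if it is definite and stays definite under every sequence of mutations. We call it a \emph{lift} of a real matrix $B$ if $G\subset\R_{>0}$ and $\dim\BB=B$ entrywise.

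By a \emph{finite quotient} we mean a homomorphism from $G$ to a finite abelian group $H$, not necessarily surjective. It induces a ring homomorphism $R\to V[H]$, written $x\mapsto x_H$. This homomorphism sends basis elements to basis elements, so it commutes with $[\,\cdot\,]_+$ on definite elements. Since $G$ is residually finite, any finite subset of $\Lambda$ is mapped injectively by some finite quotient; we say that this quotient \emph{separates} the subset. We obtain the following lemma.

\begin{lemma}\label{lem:finite}
A vector $x\in R^n$ lies in $\pm R_+^n$ if and only if every $x_H$ lies in $\pm V[H]_+^n$. An exchange matrix $\BB$ is definite, respectively totally definite, if and only if every $\BB_H$ is. \qed
\end{lemma}

Now let $\Lambda$ be finite, and identify $R^n$ with the lattice whose basis is indexed by $\{1,\dots,n\}\times\Lambda$. The \emph{unfolding} of a matrix $\mathbf A$ over $R$ is the integer matrix $\widehat A$ of the same linear map:
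\[
\widehat a_{(i,\lambda),(j,\mu)}=\tau(\lambda^*\mathbf a_{ij}\mu).
\]
Its column $(j,\mu)$ is $\mu$ times the $j$-th column of $\mathbf A$. Unfolding commutes with sums and products, and with $[\,\cdot\,]_+$ on matrices with definite entries. The unfolding $\widehat B$ of an exchange matrix is skew-symmetrizable, with $d_{(i,\lambda)}=d_i$. We call $\{k\}\times\Lambda$ the \emph{fiber} over $k$.

\begin{lemma}\label{lem:unfold}
Let $\Lambda$ be finite. Suppose that the mutations of $\BB$ along the path from $t_0$ to $t$ are definite, except possibly for $\BB(t)$ itself. Then \eqref{eq:mut} and \eqref{eq:g} define matrices $\BB(t),\CC(t),\GG(t)$ over $R$, with the following properties.
\begin{enumerate}
\item Their unfoldings are the exchange matrix, $C$-matrix and $G$-matrix obtained from $\widehat B$ by replacing each mutation $\mu_k$ on the path with the mutations at all indices of the fiber over $k$, in any order.
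\item The columns of $\CC(t)$ are nonzero and lie in $\pm R_+^n$. The rows of $\GG(t)$ lie in $\pm R_+^n$.
\item Along each edge of the path, from $s$ to $s'$ with label $k$, the $F$-polynomials of $\widehat B$ satisfy
\begin{equation}\label{eq:Fhat}
\widehat F_{(k,\mu);s'}\widehat F_{(k,\mu);s}=\sum_\pm\widehat u^{\,\mu[\pm\cc_{k;s}]_+}\prod_{(i,\lambda)}\widehat F_{(i,\lambda);s}^{\ \tau(\lambda^*[\pm\bb_{ik}(s)]_+\mu)}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) implies (2) by Theorem~\ref{th:integer}. Indeed, column $(j,1)$ of $\widehat C(t)$ lists all coefficients in column $j$ of $\CC(t)$, and row $(i,1)$ of $\widehat G(t)$ lists all coefficients in row $i$ of $\GG(t)$.

We prove (1) and (3) by induction along the path. At $s$, the entries of $\BB(s)$ are definite by assumption and those of $\CC(s)$ by (2), so the next step is defined over $R$. The matrix $\widehat B(s)$ vanishes on the fiber $K$ over $k$. A mutation at $w\in K$ therefore leaves unchanged the rows and columns of the extended matrix indexed by $K\setminus\{w\}$, as well as the data entering \eqref{eq:g} and \eqref{eq:F} at these indices. Hence the mutations in $K$ commute, and their composite adds up their separate corrections. These sums over $K$ are the unfoldings of the products in \eqref{eq:mut} and \eqref{eq:g}, while \eqref{eq:F} becomes \eqref{eq:Fhat}.
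\end{proof}

\section{Acyclic matrices are totally definite}\label{sec:acyclic}

Let $Q$ be a finite acyclic quiver, with skew-symmetric matrix $\widehat B$ and $[\widehat b_{uv}]_+$ arrows from $u$ to $v$. Its Euler form is
\[
\chi(a,a')=\sum_ua_ua'_u-\sum_{u,v}[\widehat b_{uv}]_+a_ua'_v .
\]
On dimension vectors of representations it computes $\dim\Hom-\dim\Ext^1$. We need two facts.

The first is the description of $c$-vectors by Speyer and Thomas \cite[Theorem~1.1]{ST}. For any seed, the $c$-vectors have the form $\widehat c_u=\varepsilon_u\,\underline{\dim}\,M_u$, where $\varepsilon_u=\pm1$ and the $M_u$ are indecomposable representations without self-extensions. Moreover:
\begin{itemize}
\item[(E1)] the indices can be ordered so that $\Hom(M_v,M_u)=\Ext^1(M_v,M_u)=0$ whenever $u$ precedes $v$, and so that the indices with $\varepsilon_u=1$ come first;
\item[(E2)] $\Hom(M_u,M_v)=0$ if $u\ne v$ and $\varepsilon_u=\varepsilon_v$.
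\end{itemize}

The second is the Happel--Ringel lemma \cite[Lemma~4.1]{HR}: if $M$ and $M'$ are indecomposable and $\Ext^1(M',M)=0$, then every nonzero map $M\to M'$ is injective or surjective.

\begin{theorem}\label{th:definite-acyclic}
Let $\BB$ be an exchange matrix over $R=V[G]$ with symmetrizer $(1,\dots,1)$, such that $\bb_{ij}\in R_+$ for $i<j$. Then $\BB$ is totally definite.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:finite} we may assume that $G$ is finite. Then $\widehat B$ is the matrix of a finite acyclic quiver. By induction, assume that Lemma~\ref{lem:unfold} applies at $t$. We must show that $\BB(t)$ is definite.

\smallskip
\noindent{\bf Step 1.} Write the columns of $\CC(t)$ as $\varepsilon_i\mm_i$, with $\varepsilon_i=\pm1$ and $\mm_i\in R_+^n$. The representation $M_{i,\lambda}$ attached to the index $(i,\lambda)$ has dimension vector $\lambda\mm_i$ and sign $\varepsilon_i$. Put
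\[
x_{ij}=(\mm_i^*)^T\big(\mathrm{Id}-[\BB]_+\big)\mm_j\in R .
\]
The matrix of $\chi$ is the unfolding of $\mathrm{Id}-[\BB]_+$. Therefore
\begin{equation}\label{eq:euler}
\tau(\lambda^*x_{ij}\mu)=\dim\Hom(M_{i,\lambda},M_{j,\mu})-\dim\Ext^1(M_{i,\lambda},M_{j,\mu}).
\end{equation}
Theorem~\ref{th:integer}(3) gives $\widehat b_{uv}(t)=\chi(\widehat c_v,\widehat c_u)-\chi(\widehat c_u,\widehat c_v)$, that is,
\begin{equation}\label{eq:bx}
\bb_{ij}(t)=\varepsilon_i\varepsilon_j\,(x_{ji}^*-x_{ij}).
\end{equation}

Let $u\neq v$ lie in the same fiber. By (E2) and $\widehat b_{uv}(t)=0$, the spaces $\Ext^1(M_u,M_v)$ and $\Ext^1(M_v,M_u)$ have the same dimension. One of them vanishes by (E1). Hence
\begin{equation}\label{eq:rigid}
\Ext^1(M_{i,\lambda},M_{i,\mu})=0\qquad\text{for all } i,\lambda,\mu .
\end{equation}

\smallskip
\noindent{\bf Step 2.} Let $i\ne j$ and $\varepsilon_i=\varepsilon_j$. By (E2) and \eqref{eq:euler}, both $x_{ij}$ and $x_{ji}$ lie in $-R_+$. If $x_{ij}\ne0$, then $x_{ij}\mu\ne0$ for every $\mu\in\Lambda$. By \eqref{eq:euler} and (E1), every index over $j$ is then preceded by some index over $i$. Likewise, if $x_{ji}\ne0$, every index over $i$ is preceded by some index over $j$. The two fibers are finite, so these cannot both happen. Thus one of $x_{ij},x_{ji}$ is zero, and \eqref{eq:bx} is definite.

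\smallskip
\noindent{\bf Step 3.} Let $\varepsilon_i=1$ and $\varepsilon_j=-1$. Then $x_{ji}=0$ by (E1), so we must show that $x=x_{ij}$ is definite. Suppose that some $\lambda\in\Lambda$ has a positive coefficient in $x$. We prove that $x\in R_+$.

Since $\tau(\lambda^*x)=\tau(x\lambda^*)>0$, formula \eqref{eq:euler} provides nonzero maps
\[
\phi:M_{i,\lambda}\to M_{j,1},\qquad \psi:M_{i,1}\to M_{j,\lambda^*}.
\]
By (E1) and the Happel--Ringel lemma, each of them is injective or surjective.

Suppose that $\phi$ is surjective. Since $\Ext^2$ vanishes, $\phi$ induces a surjection
\[
\Ext^1(M_{i,\nu},M_{i,\lambda})\to\Ext^1(M_{i,\nu},M_{j,1})
\]
for every $\nu\in\Lambda$. Its source is zero by \eqref{eq:rigid}. So $\tau(\nu^*x)\ge0$ for all $\nu$, and $x\in R_+$.

Suppose that $\psi$ is injective. It induces a surjection
\[
\Ext^1(M_{j,\lambda^*},M_{j,\nu})\to\Ext^1(M_{i,1},M_{j,\nu}),
\]
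whose source is again zero. So $\tau(x\nu)\ge0$ for all $\nu$, and $x\in R_+$.

In the remaining case, $\phi$ is injective but not surjective, and $\psi$ is surjective. For $a\in R^n$ put $|a|=\sum_r\wt(a_r)$. Comparing dimension vectors and using \eqref{eq:wt}, we get
\[
|\mm_i|\le\wt(\lambda)|\mm_i|<|\mm_j|\le\wt(\lambda^*)|\mm_j|\le|\mm_i| .
\]
This is impossible, which completes the proof.
\end{proof}

\section{Total wall-crossing elements and triangular extensions}\label{sec:triangular}

We begin with the facts we need from \cite[Section~1]{GHKK}. Let $B$ be an integer matrix indexed by $I$, with $b_{ij}/d_j=-b_{ji}/d_i$. Let $L$ be the lattice with basis $(e_i)_{i\in I}$ and skew form $\{e_i,e_j\}=b_{ij}/d_j$. Let $L^+$ be the set of its nonzero nonnegative vectors. The formal sums $\sum_{a\in L^+}r_ax_a$ with rational coefficients form a pronilpotent Lie algebra, with bracket
\[
[x_a,x_{a'}]=\{a',a\}\,x_{a+a'} .
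\]
Denote its group by $\Gr$. Put
\[
\Psi_i=\exp\Big(d_i\sum_{r\ge1}\frac{(-1)^{r+1}}{r^2}x_{re_i}\Big),
\]
and define $\Psi_i^-$ by the same formula with $-e_i$ in place of $e_i$. Multiplying $d$ by a constant only rescales the $x_a$, so the normalization of $d$ in \cite{GHKK} plays no role.

Given a linear form $\theta$ on $L$, each $h\in\Gr$ factors uniquely as $h=h_+h_0h_-$, where the logarithms of the three factors are supported on $\theta>0$, $\theta=0$ and $\theta<0$, respectively. Let $\Theta\in\Gr$ be the wall-crossing element of the cluster scattering diagram along a path from the positive chamber to the negative one. By \cite[Proposition~1.20 and Theorem~1.21]{GHKK}, it is the unique element with the following property:
\begin{itemize}
\item[(W)] for each $a\in L^+$, with the factorization taken for $\theta=\{a,\cdot\}$, the coefficient of $x_a$ in $\log\Theta_0$ equals its coefficient in $\sum_i\log\Psi_i$.
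\end{itemize}

Mutation at $k$ replaces the basis by $e'_k=-e_k$ and $e'_i=e_i+[b_{ik}]_+e_k$ for $i\ne k$. The new basis has matrix $\mu_k(B)$, and defines a group $\Gr'$ and an element $\Theta'$. We write $\Gr\cap\Gr'$ for the elements whose logarithms are supported in both positive cones. The two group laws agree on these elements.

\begin{lemma}\label{lem:Theta-mut}
The element $h=\Theta\Psi_k^{-1}$ lies in $\Gr\cap\Gr'$, and $\Theta'=\Psi_k^-h$.
\end{lemma}

\begin{proof}
We use the mutation invariance \cite[Theorem~1.24]{GHKK}, with principal coefficients so that its injectivity assumption holds. It says in particular that the two diagrams have the same walls in the half-space $\theta(e_k)<0$. On $e_k^\perp$ they carry $\Psi_k$ and $\Psi_k^-$, respectively.

Take a generic path in this half-space that starts next to the facet $\theta(e_k)=0$ of the old positive chamber and ends next to the corresponding facet of the old negative chamber. Its wall-crossing element $h$ belongs to both groups, and $\Theta=h\Psi_k$. The path starts in the new positive chamber, and crossing $e_k^\perp$ at its end leads into the new negative chamber. Hence $\Theta'=\Psi_k^-h$.
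\end{proof}

For $J\subseteq I$, let $\Theta_J$ be the element attached to the principal submatrix on $J$.

\begin{lemma}\label{lem:Theta}
\begin{enumerate}
\item The projection that kills all $x_a$ with $a$ not supported on $J$ sends $\Theta$ to $\Theta_J$.
\item If $I=I_1\sqcup I_2$ and $b_{ij}\ge0$ for $i\in I_1$, $j\in I_2$, then $\Theta=\Theta_{I_2}\Theta_{I_1}$.
\item For $i\ne j$, the coefficient of $x_{e_i+e_j}$ in $\log\Theta$ is $d_i|b_{ij}|/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The projection in (1) is a homomorphism compatible with the factorizations, so it preserves (W).

For (2), we verify (W) for $h=\Theta_{I_2}\Theta_{I_1}$. Write vectors as $a=a_1+a_2$ according to the partition, fix $a\in L^+$, and let $\theta=\{a,\cdot\}$. If $a_1=0$ or $a_2=0$, it suffices to project to $I_2$ or $I_1$. Otherwise we must show that $x_a$ does not occur in $\log h_0$. We have $\theta(a_1)=\{a_2,a_1\}\le0$.

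If $\theta(a_1)=0$, the supports of $a_1$ and $a_2$ are orthogonal. After projecting to the support of $a$, the two factors of $h$ lie in commuting subgroups, so $\log h_0$ has no mixed terms.

If $\theta(a_1)<0$, factor $\Theta_{I_1}=p_+p_0p_-$ and $\Theta_{I_2}=q_+q_0q_-$. Then
\[
h=q_+\,y\,p_-,\qquad y=q_0q_-p_+p_0 .
\]
The element $y$ lies in the subgroup supported on the semigroup
\[
S=\{a'\in L^+:\ \theta(a'_1)\ge0\ge\theta(a'_2)\},
\]
and hence so do its factors $y_+,y_0,y_-$. By uniqueness of factorization, $h_0=y_0$. Since $a\notin S$, this proves (2).

For (3), use (1) to reduce to $I=\{i,j\}$, labeled so that $b_{ij}\ge0$. Then $\Theta=\Psi_j\Psi_i$ by (2). The required term of its logarithm is $\frac12[d_jx_{e_j},d_ix_{e_i}]=\frac12d_ib_{ij}\,x_{e_i+e_j}$.
\end{proof}

Now let $\BB$ be an exchange matrix over $\Z[G]$, and let $G\to H$ be a finite quotient. There are two integer matrices to compare. One is the unfolding $\widehat B$ of $\BB_H$. The other is the matrix $\overline B$ obtained by replacing each entry of $\BB$ with the sum of its coefficients. Denote their lattices by $\widehat L,\overline L$ and their total elements by $\widehat\Theta,\overline\Theta$.

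The group $H$ acts on $\widehat L$ by translation in the fibers, preserving the form. It fixes $\widehat\Theta$, by the uniqueness in (W). The map $\pi:\widehat L\to\overline L$, $e_{(i,\eta)}\mapsto e_i$, satisfies $\{\pi a,\pi a'\}=\sum_{\eta\in H}\{a,\eta a'\}$. On $H$-invariant formal sums define
\[
\Phi\Big(\sum_ar_ax_a\Big)=\frac1{|H|}\sum_ar_ax_{\pi a}.
\]
This map sends $\sum_\eta x_{\eta a}$ to $x_{\pi a}$. It sends the bracket of $\sum_\eta x_{\eta a}$ and $\sum_\eta x_{\eta a'}$ to
\[
\sum_\eta\{\eta a',a\}\,x_{\pi a+\pi a'}=[x_{\pi a},x_{\pi a'}].
\]
So $\Phi$ is a homomorphism of Lie algebras. We use the same letter for the induced homomorphism of groups, and call $\BB$ \emph{regular} if $\Phi(\widehat\Theta)=\overline\Theta$ for every finite quotient.

\begin{theorem}\label{th:regular}
The following hold for exchange matrices over $\Z[G]$.
\begin{enumerate}
\item A regular matrix is definite.
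\item Mutations and principal submatrices of a regular matrix are regular.
\item If $I=I_1\sqcup I_2$, the principal submatrices of $\BB$ on $I_1$ and $I_2$ are regular, and $\bb_{ij}\in\Z[G]_+$ for $i\in I_1$, $j\in I_2$, then $\BB$ is regular.
\item A matrix with entries in $\Z$ is regular.
\end{enumerate}
In particular, every regular matrix is totally definite.
\end{theorem}

\begin{proof}
Fix a finite quotient $H$.

(1) Write $(\bb_{ij})_H=\sum_\eta r_\eta\langle\eta\rangle$. By Lemma~\ref{lem:Theta}(3), the coefficient of $x_{e_i+e_j}$ is $\frac12d_i\sum_\eta|r_\eta|$ in $\Phi(\log\widehat\Theta)$, and $\frac12d_i|\sum_\eta r_\eta|$ in $\log\overline\Theta$. These are equal only if no two $r_\eta$ have opposite signs. Now apply Lemma~\ref{lem:finite}.

(2) The claim for submatrices follows from Lemma~\ref{lem:Theta}(1). For the mutation $\mu_k$, let $w_1,\dots,w_r$ be the fiber over $k$. Mutating at these indices gives the basis
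\[
e'_{w_s}=-e_{w_s},\qquad e'_u=e_u+\sum_s[\widehat b_{uw_s}]_+e_{w_s}\quad\text{for the other $u$}.
\]
The group $H$ permutes this basis. Since $\BB$ is definite, $\pi$ sends it to the mutated basis of $\overline L$. The matrices in the new bases are the two matrices attached to $\mu_k(\BB)$, and the map $\Phi$ for $\mu_k(\BB)$ is given by the same formula as before.

Let $\widehat\Gr_s$ and $\widehat\Theta^{(s)}$ be the group and the total element after the first $s$ of these mutations. Put $h_s=\widehat\Theta\,\Psi_{w_1}^{-1}\cdots\Psi_{w_s}^{-1}$. We claim that
\[
h_s\in\widehat\Gr_0\cap\widehat\Gr_s,\qquad \widehat\Theta^{(s)}=\Psi_{w_1}^-\cdots\Psi_{w_s}^-\,h_s .
\]
Assume this for $s$. The mutation at one index of the fiber does not change the basis vectors at the others, so $h_{s+1}\in\widehat\Gr_0\cap\widehat\Gr_s$. By Lemma~\ref{lem:Theta-mut}, the product $\Psi_{w_1}^-\cdots\Psi_{w_s}^-h_{s+1}$ lies in $\widehat\Gr_s\cap\widehat\Gr_{s+1}$. So do its first $s$ factors, and therefore so does $h_{s+1}$. The formula for $\widehat\Theta^{(s+1)}$ follows from the same lemma, because the $\Psi^-_{w}$ commute. This proves the claim.

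We have $\Phi(\prod_s\Psi_{w_s})=\Psi_k$ and $\Phi(\prod_s\Psi^-_{w_s})=\Psi^-_k$. Regularity of $\BB$ gives $\Phi(h_r)=\overline\Theta\,\Psi_k^{-1}$. Hence $\Phi(\widehat\Theta^{(r)})=\Psi_k^-\cdot(\overline\Theta\,\Psi_k^{-1})$, which by Lemma~\ref{lem:Theta-mut} is the total element of $\mu_k(\overline B)$.

(3) Apply Lemma~\ref{lem:Theta}(2) to both $\widehat B$ and $\overline B$, and use that $\Phi$ is a homomorphism.

(4) Here $\widehat B$ is a direct sum of $|H|$ copies of $\overline B$. By Lemma~\ref{lem:Theta}(2), $\log\widehat\Theta$ is the sum of the corresponding copies of $\log\overline\Theta$, and $\Phi$ sends this sum to $\log\overline\Theta$.
\end{proof}

\section{Applications to real exchange matrices}\label{sec:applications}

The link between the preceding sections and real matrices is the following statement.

\begin{proposition}\label{pr:descent}
A real matrix that has a totally definite lift is coherent.
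\end{proposition}

We first deduce the main results from it, and then give its proof.

\begin{proof}[Proof of Theorem~\ref{th:acyclic}]
Clearly (3) implies (2), and (2) implies (1) by Lemma~\ref{lem:rank2}. Assume (1). For each pair $i<j$ with $p=b_{ij}>0$, put $q=-b_{ji}$ and $\gamma=\sqrt{p/q}$. If $pq=4\cos^2(\pi/m)$, let $y=X\in V_m$. If $pq\ge4$, choose $z>0$ with $z+z^{-1}=\sqrt{pq}$, and let $y=\langle z\rangle+\langle z^{-1}\rangle$. Set
\[
\bb_{ij}=\langle\gamma\rangle y,\qquad\bb_{ji}=-\langle\gamma^{-1}\rangle y,
\]
and let the remaining entries be zero. Let $V$ be the tensor product of the rings $V_m$ that occur, and let $G\subset\R_{>0}$ be generated by the numbers $\gamma$ and $z$. Then $\BB$ is a lift of $B$ over $V[G]$. It is totally definite by Theorem~\ref{th:definite-acyclic}, so $B$ is coherent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:P}]
We show that every $(B,d)\in\PP$ has a regular lift with symmetrizer $d$ over $\Z[G]$, for some finitely generated $G\subset\R_{>0}$. By Theorem~\ref{th:regular}, this holds for the pairs in (a) and is preserved by the operations in (b).

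In the situation of (c), take regular lifts of the two blocks. Enlarging $G$ preserves regularity. For $i\in I_1$ and $j\in I_2$ with $b_{ij}>0$, put
\[
e=\gcd(d_i,d_j),\qquad p=eb_{ij}/d_j,\qquad q=-eb_{ji}/d_i .
\]
Then $pq=|b_{ij}b_{ji}|/\rho_{ij}$ is either $1$ or at least $4$. Define $\gamma$ and $y$ as in the previous proof, except that $y=1$ if $pq=1$. Set
\[
\bb_{ij}=(d_j/e)\langle\gamma\rangle y,\qquad\bb_{ji}=-(d_i/e)\langle\gamma^{-1}\rangle y .
\]
This gives a lift of $B$ with symmetrizer $d$, which is regular by Theorem~\ref{th:regular}(3). Regular lifts are totally definite, so Proposition~\ref{pr:descent} applies.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:components} and~\ref{cor:rank3}]
A sign-skew-symmetric matrix is an iterated triangular extension of its components. Choose $d$ to symmetrize each component. Then Theorem~\ref{th:P} gives Corollary~\ref{cor:components}, with the bound $4\max\rho_{ij}$. For skew-symmetric components we take all $d_i=1$.

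The necessity in Corollary~\ref{cor:rank3} is Lemma~\ref{lem:rank2}. For sufficiency, apply Theorem~\ref{th:acyclic} if the mutation class contains an acyclic matrix. Otherwise every matrix in the class is an oriented triangle, and the main theorem of \cite{AC2} says that the $c$-vectors are then sign-coherent.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:descent}]
Let $\BB$ be a totally definite lift of $B$. The map $\dim$ commutes with $[\,\cdot\,]_+$ on definite elements. So every mutation of $B$ also has a totally definite lift, and it suffices to prove (P0)--(P6) for $B$ itself.

\smallskip
\noindent{\bf Step 1: (P0), (P1) and (P3).} Apply Lemma~\ref{lem:unfold} to all finite quotients, and use Lemma~\ref{lem:finite}. By induction along paths, $\CC(t)$ and $\GG(t)$ are defined over $R$ for all $t$, and they satisfy Lemma~\ref{lem:unfold}(2). Applying $\dim$ to $\BB(t),\CC(t),\GG(t)$ gives $B(t),C(t),G(t)$. This proves (P0) and (P3).

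In \eqref{eq:F}, exactly one of the vectors $[\pm c_{k;t}]_+$ is zero. Hence (P1) follows by induction.

\smallskip
\noindent{\bf Step 2: (P6) and (P4).} Move the initial vertex along the edge labeled $k$. In the unfolding of a finite quotient, this amounts to moving it successively along all indices of the fiber over $k$. Apply (P6) for integer matrices at each of these steps. The steps do not interact, because $\widehat B$ vanishes on the fiber. Thus each column $(\bg_1,\dots,\bg_n)$ of $\GG(t)$ is transformed by the rule
\begin{equation}\label{eq:P6R}
\bg'_k=-\bg_k,\qquad\bg'_j=\bg_j+[\bb_{jk}]_+\bg_k+\bb_{jk}[-\bg_k]_+\quad(j\ne k).
\end{equation}
This holds in every finite quotient, and hence in $R$. Applying $\dim$ gives (P6).

By (P3), the transformation in (P6) acts on $g_{1;t},\dots,g_{n;t}$ as a single linear map. Its matrix has entries in $\Z[B]$ and determinant $-1$. Moving the initial vertex all the way to $t$ turns these vectors into the unit vectors, which proves (P4).

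\smallskip
\noindent{\bf Step 3: (P2).} Although $\Lambda$ may be infinite, the recurrence \eqref{eq:Fhat} defines subtraction-free rational functions $\widehat F_{(\ell,\mu);t}$, each involving finitely many variables $\widehat u_{(i,\lambda)}$. The substitution $\widehat u_{(i,\lambda)}\mapsto\widehat u_{(i,\lambda_H)}$ turns them into the $F$-polynomials of the unfolding of $\BB_H$. Choosing a quotient that separates the variables involved, we see that each $\widehat F_{(\ell,\mu);t}$ is a polynomial as in Theorem~\ref{th:integer}(1). Let $E_{\ell,\mu;t}\subset R_+^n$ be its set of exponents.

Substitute $\widehat u_{(i,\lambda)}=\exp(s\dim(\lambda)\theta_i)$ in \eqref{eq:Fhat}, take logarithms, divide by $s$, and let $s\to+\infty$. Since $\sum_\lambda\tau(\lambda^*x)\dim(\lambda)=\dim(x)$, comparison with \eqref{eq:f} gives by induction
\begin{equation}\label{eq:support}
\max_{a\in E_{\ell,\mu;t}}\langle\theta,\dim a\rangle=\dim(\mu)\,f_{\ell;t}(\theta).
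\end{equation}
So $f_{\ell;t}$ is the support function of the convex hull $N_{\ell;t}$ of $\dim(E_{\ell,1;t})$. The map $\dim$ preserves order, so this polytope has least point $0$ and has a greatest point $\delta_{\ell;t}$. By \eqref{eq:support}, the greatest element of $E_{\ell,\mu;t}$ is sent to $\dim(\mu)\delta_{\ell;t}$.

Assume by induction that $F_{i;t}\sim u^{\delta_{i;t}}$ for every $i$, as all variables tend to infinity. The two summands in \eqref{eq:F} are then asymptotic to $u^{\dim a_+}$ and $u^{\dim a_-}$, where $a_\pm$ are the greatest exponents of the two summands in \eqref{eq:Fhat} for $\mu=1$. The latter summands have nonnegative coefficients, and their sum has a greatest monomial with coefficient $1$. Hence $a_+$ and $a_-$ are distinct and comparable. The same is then true of $\dim a_+$ and $\dim a_-$, and the larger one equals $\delta_{k;t}+\delta_{k;t'}$. This gives $F_{k;t'}\sim u^{\delta_{k;t'}}$.

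\smallskip
\noindent{\bf Step 4: (P5).} By (P3), each transformation in (P6) is linear on the cones spanned by the $g$-vectors at $t$ and at $t'$. The given equality therefore persists when the initial vertex is moved to $t$. Its left side then becomes a nonnegative vector supported on $I$.

The rows of $\GG(t')$ lie in $\pm R_+^n$ and the $a'_j$ are positive. It follows that, for each $j\in I'$, the column $\bg_{j;t'}$ lies in $R_+^n$ and is supported on $I$. Apply Theorem~\ref{th:integer}(2) to the unfolding of a quotient separating the basis elements that occur in this column. We obtain
\[
\bg_{j;t'}=\lambda\,\bg_{i;t}\qquad\text{for some } i=i(j)\in I,\ \lambda=\lambda(j)\in\Lambda .
\]
The rule \eqref{eq:P6R} commutes with multiplication by $\lambda$, so this equality also holds for the initial vertex $t_0$. Applying Theorem~\ref{th:integer}(2) once more, in a quotient separating the variables of both polynomials, gives $\widehat F_{(j,1);t'}=\widehat F_{(i,\lambda);t}$. By \eqref{eq:support},
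\[
g_{j;t'}=\dim(\lambda)\,g_{i;t},\qquad N_{j;t'}=\dim(\lambda)\,N_{i;t}.
\]
By (P4), the map $j\mapsto i(j)$ is injective. Comparing coefficients in the given equality shows that it is onto $I$ and that $a_{i(j)}=a'_j\dim\lambda(j)$. Its inverse is the required bijection.
\end{proof}

We close with two examples and the questions that remain.

\begin{example}\label{ex:markov}
Let $p_i,q_i>0$ with $p_iq_i\ge4$ for $i=1,2,3$. By Corollary~\ref{cor:components}, the matrix
\[
B=\begin{pmatrix}0&2&-2&-q_1\\-2&0&2&-q_2\\2&-2&0&-q_3\\p_1&p_2&p_3&0\end{pmatrix}
\]
is coherent. It is skew-symmetrizable only if the three ratios $p_i/q_i$ agree. Its mutations have the same signs as those of the integer matrix $\overline B$ attached to its lift, and the quiver of $\overline B$ contains the Markov quiver as a full subquiver. Since mutation-acyclicity passes to full subquivers \cite{BMR}, no mutation of $B$ is acyclic. The choice $p=(2,2,1)$, $q=(2,2,4)$ gives an integer example.
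\end{example}

\begin{example}
Some restriction on oriented cycles is necessary. The skew-symmetric matrix with $b_{12}=b_{23}=2$ and $b_{31}=9/2$ satisfies condition (1) of Theorem~\ref{th:acyclic}. Its mutation at $2$ has $b'_{13}=-1/2$, so it is not coherent by Lemma~\ref{lem:rank2}.
\end{example}

\begin{remark}
We do not obtain a characterization of all coherent real matrices. In particular, we do not know whether the criterion of Corollary~\ref{cor:rank3} is sufficient in higher rank. Nor do we know whether the values $4\cos^2(\pi/m)$ with $m\ge4$ can be admitted in the first statement of Corollary~\ref{cor:components} when some component has more than one vertex.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AL} D.~Ahmad and F.~Li, \emph{Sign-coherence of $c$-vectors and maximal green sequences for acyclic sign-skew-symmetric matrices}, arXiv:2004.04390.

\bibitem{AC1} R.~Akagi and Z.~Chen, \emph{Real $C$-, $G$-structures and sign-coherence of cluster algebras}, arXiv:2509.06486.

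\bibitem{AC2} R.~Akagi and Z.~Chen, \emph{Sign-coherence and tropical sign pattern for rank $3$ real cluster-cyclic exchange matrices}, arXiv:2509.07454.

\bibitem{AY} R.~Akagi and T.~Yurikusa, \emph{Finiteness and completeness of $g$-fans for real-weighted quivers}, arXiv:2611.31946.

\bibitem{BMR} A.~B.~Buan, B.~R.~Marsh and I.~Reiten, \emph{Cluster mutation via quiver representations}, Comment. Math. Helv. \textbf{83} (2008), 143--177.

\bibitem{CMQ} Q.~Chen, T.~Mandel and F.~Qin, \emph{Stability scattering diagrams and quiver coverings}, arXiv:2306.04104.

\bibitem{DWZ} H.~Derksen, J.~Weyman and A.~Zelevinsky, \emph{Quivers with potentials and their representations II: applications to cluster algebras}, J. Amer. Math. Soc. \textbf{23} (2010), 749--790.

\bibitem{DT1} D.~D.~Duffield and P.~Tumarkin, \emph{Categorifications of non-integer quivers: types $H_4$, $H_3$ and $I_2(2n+1)$}, arXiv:2204.12752.

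\bibitem{DT2} D.~D.~Duffield and P.~Tumarkin, \emph{Categorifications of non-integer quivers: type $I_2(2n)$}, arXiv:2302.06988.

\bibitem{FZ} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras IV: coefficients}, Compos. Math. \textbf{143} (2007), 112--164.

\bibitem{GHKK} M.~Gross, P.~Hacking, S.~Keel and M.~Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. \textbf{31} (2018), 497--608.

\bibitem{HR} D.~Happel and C.~M.~Ringel, \emph{Tilted algebras}, Trans. Amer. Math. Soc. \textbf{274} (1982), 399--443.

\bibitem{HL} M.~Huang and F.~Li, \emph{Unfolding of acyclic sign-skew-symmetric cluster algebras and applications to positivity and $F$-polynomials}, arXiv:1609.05981.

\bibitem{IK} K.~Igusa and M.~Kim, \emph{Weighted quivers}, arXiv:1803.03582.

\bibitem{KS} M.~Kontsevich and Y.~Soibelman, \emph{Stability structures, motivic Donaldson--Thomas invariants and cluster transformations}, arXiv:0811.2435.

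\bibitem{LP} F.~Li and J.~Pan, \emph{Recurrence formula, positivity and polytope basis in cluster algebras via Newton polytopes}, arXiv:2201.01440.

\bibitem{NZ} T.~Nakanishi and A.~Zelevinsky, \emph{On tropical dualities in cluster algebras}, Contemp. Math. \textbf{565} (2012), 217--226.

\bibitem{Pan} J.~Pan, \emph{Polytope realization of cluster structures}, arXiv:2312.15327.

\bibitem{ST} D.~Speyer and H.~Thomas, \emph{Acyclic cluster algebras revisited}, in: Algebras, quivers and representations, Abel Symp. 8, Springer, 2013; arXiv:1203.0277.

\bibitem{Zhou} Y.~Zhou, \emph{Cluster structures and subfans in scattering diagrams}, arXiv:1901.04166.

\end{thebibliography}

\end{document}
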